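# Clustering with Side Information: Optimal Rates in Constant Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a $d$-regular graph on $n$ vertices that splits into $k$ clusters, each inducing a $\phi$-expander and each bounded by an $\epsilon$-sparse cut. Every vertex carries a label naming its cluster, and the labels are independently wrong with probability at most $\delta$. Fichtenberger, Kapralov, Kochetkova, Lattanzi, Mazzali and Wrzos-Kaminska gave a clustering oracle for this model with misclassification rate $O(\epsilon\delta\log(1/\delta)/\phi^6)$ and query time about $d\,n^{1/2+O(\epsilon/\phi^2)}$.

We remove both the logarithm in the rate and the dependence of the time on $n$. Our oracle has rate $O(\epsilon\delta/\phi^3)$, needs no preprocessing, and answers a query in time $\mathrm{poly}(\phi^{-1}\log(1/\epsilon\delta))$. It allows any degree, any number of clusters, and any cluster sizes above a constant multiple of $\log(2/\epsilon)$. For $\delta\le\phi^6$ its rate is $O(\epsilon\delta/\phi)$, which we show is optimal in all three parameters. A polynomial-time algorithm attains this optimal rate for all $\delta\le\phi/16$.

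## 1 Introduction

A graph with planted communities often comes with a noisy guess of the community of each vertex. The edges alone leave the vertices near a community boundary undetermined, whereas the guesses alone make mistakes everywhere. Fichtenberger et al. [FKK+25] asked how well the two sources can be combined when the graph is chosen by an adversary. We work in their model.

All graphs are $d$-regular and have no parallel edges. Self-loops are allowed, so graphs of maximum degree $d$ are covered by padding.

**Definition 1.1 ($(k,\epsilon,\phi)$-clustering).** Let $\epsilon,\phi\in(0,1)$. A partition $C_1,\dots,C_k$ of the vertices of $G=(V,E)$ is a $(k,\epsilon,\phi)$-clustering if for all $i$ and all $S\subseteq C_i$,
$$|E(C_i,V\setminus C_i)|\le\epsilon d|C_i|,\qquad |E(S,C_i\setminus S)|\ge\phi d\min\{|S|,|C_i\setminus S|\}.$$

**Input model (IM).** An adversary fixes an $n$-vertex graph $G$ and a $(k,\epsilon,\phi)$-clustering of it. Let $\iota(u)$ be the index of the cluster containing $u$. Labels $\sigma(u)\in[k]$ are then drawn independently, from arbitrary distributions with $\Pr[\sigma(u)\ne\iota(u)]\le\delta$, where $0<\delta\le1/5$. The algorithm knows $d,\epsilon,\phi,\delta$. Reading a label or an entry of an adjacency list takes unit time.

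**Algorithmic goal (AG).** Give access to a labeling $\alpha:V\to[k]$ with small *misclassification rate* $|\{u:\alpha(u)\neq\iota(u)\}|/n$.

It is observed in [FKK+25] that no rate below order $\epsilon\delta$ is possible. For constant $\phi$, their main theorem comes within a factor $\log(1/\delta)$ of this. It spends more than $\sqrt n$ time per query to estimate spectral embeddings. This leaves the following question.

> Is the rate $O(\epsilon\delta)$ attainable, and must the time to classify a vertex grow with the graph?

### 1.1 Our results

Our main result attains this rate in time independent of the graph.

**Theorem 1.2 (Local classifier, see Theorem 5.1).** Suppose every cluster has at least $\kappa\ln(2/\epsilon)$ vertices, for an absolute constant $\kappa$. There is a clustering oracle with no preprocessing, query time $O(\phi^{-6}\log^5(1/\epsilon\delta))$, and expected misclassification rate $O(\epsilon\delta/\phi^3)$. If $\delta\le\phi^6$, the rate is $O(\epsilon\delta/\phi)$.

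To our knowledge, the best previous result is [FKK+25, Theorem 6.1]. The table compares the two, omitting factors $\mathrm{poly}(k,1/\phi,\log(n/\delta))$ from the earlier running times.

| | [FKK+25] | Theorem 1.2 |
|---|---|---|
| Rate | $O(\epsilon\delta\log(1/\delta)/\phi^6)$ | $O(\epsilon\delta/\phi^3)$, and $O(\epsilon\delta/\phi)$ if $\delta\le\phi^6$ |
| Query time | $d\,n^{1/2+O(\epsilon/\phi^2)}$ | $O(\phi^{-6}\log^5(1/\epsilon\delta))$ |
| Preprocessing | $2^{O(\phi^2k^4\log k/\epsilon)}\,d\,n^{1/2+O(\epsilon/\phi^2)}$ | none |
| Noise | $\delta\le1/(100d)$ | $\delta\le1/5$ |
| Number of clusters | $k\log k\lesssim\phi^6/\epsilon$ | arbitrary |
| Cluster sizes | $\Theta(n/k)$ | at least $\kappa\ln(2/\epsilon)$ |

Our size condition holds for large $n$ throughout the range where the earlier oracle is sublinear [FKK+25, Remark 6.2], because there $k$ and $1/\epsilon$ are polylogarithmic in $n$. For constant $\delta$ the condition is also necessary. If two disjoint $m$-cliques receive their ids at random, every algorithm has expected rate at least $\delta^{2m}/2$, however small $\epsilon$ is.

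Reading the whole graph gives the rate $O(\epsilon\delta/\phi)$ for a wider range of noise.

**Theorem 1.3 (Polynomial-time classifier, see Theorem 4.1).** Suppose every cluster has at least $\kappa\ln(2k/\epsilon)$ vertices. A deterministic polynomial-time algorithm has expected rate $O(\epsilon\delta/\phi)$ if $\delta\le\phi/16$, and $O(\epsilon\delta/\phi^2)$ in general.

**Theorem 1.4 (Lower bound, see Theorem 6.1).** If $\epsilon,\delta\le\phi$ and $\phi$ is below an absolute constant, every algorithm has worst-case expected rate $\Omega(\epsilon\delta/\phi)$.

We do not determine the optimal power of $\phi$ when $\delta\gg\phi$, nor for local algorithms when $\delta\gg\phi^6$.

**Remark 1.5 (Refining communities).** For a constant number of balanced clusters and constant $\phi$, [FKK+25, Theorem 1.7] turns a labeling of rate $\gamma\ll\epsilon\ll1$ into a reweighting of $G$. The reweighted graph has a $(k,O(\gamma),\Omega(1))$-clustering that is $O(\gamma)$-close to the target. Our classifiers supply $\gamma=O(\epsilon\delta)$, which removes the logarithm from that application too.

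### 1.2 Related work

Sublinear algorithms for clusterable graphs without labels were developed in [CPS15, CKKMP18, GKLMS21]. Recent work improves their dependence on $k$ [KKW26] and their memory use [SZPH26]. Without labels, even distinguishing one cluster from two takes $n^{1/2+\Omega(\epsilon)}$ queries [CKKMP18].

In random graph models, labels are known to help local algorithms [KMS14, MX16]. Diffusion along edges whose endpoints have equal labels is studied in [BFY23]. Our oracle is a local computation algorithm in the style of [RTVX11], for worst-case graphs.

We use three ideas from [FKK+25]:

- checking a label by a random walk among the vertices that carry it;
- a neighborhood vote with threshold proportional to $\phi$ (their Appendix B);
- ambiguous middle vertices as a source of lower bounds.

Denoising by minimum cuts goes back to [GPS89], improving partitions by flows appears in [AL08], and the uncrossing of cuts that we use is familiar from [DJPSY94]. Lemma 5.4 is a random-walk analogue of expander pruning [SW19].

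## 2 Technical overview

### 2.1 A natural approach and where it loses

Suppose we have a coarse classifier that is right on a large *core* $I_i$ of each cluster $C_i$. Following [FKK+25], we might keep the label $j$ of a vertex if a short walk through vertices labeled $j$ is likely to reach $I_j$. Otherwise we use the coarse answer.

There are two difficulties. First, a spectral coarse classifier is slow. Second, the walk needs $L\approx\phi^{-2}\log(1/\delta)$ steps. A mislabeled vertex with a $1/L$ fraction of its edges into $I_j$ then passes the test, and there can be about $\epsilon\delta Ln$ such vertices.

### 2.2 Our approach

**Cores from short walks.** Our coarse classifier takes the majority label at the endpoints of walks of length about $\phi^{-2}\log\log(1/\epsilon)$. These walks are far from mixed, but they spread enough to average out the noise. An energy estimate shows that the classifier is reliable on cores that depend only on the graph and its clustering.

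**Making errors need two wrong labels.** When $\delta$ is large compared with $\phi^6$, the logarithm is absorbed by a power of $1/\phi$. When $\delta$ is small, an extra factor $\delta$ pays for the losses in $L$ and $1/\phi$. We gain this factor in two places.

1. The walk tests the outcome of a local vote instead of $\sigma(u)$. Apart from $O(\epsilon\delta n/\phi)$ errors, the vote fails only when two nearby labels are wrong.
2. The walk reverses its decision to admit a vertex with probability $1/L$. This lets it guess the location of one wrong label, so it takes two to obstruct it.

The vote and the walk read the same labels. To separate them, we cut the walk at its last visit to the vertices responsible for a wrong vote.

**The polynomial-time algorithm.** Here minimum cuts provide the coarse classifier, and a bootstrap percolation replaces the walk. The percolation may jump over one vertex, which again protects it from a single wrong label.

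## 3 Preliminaries and notation

**Graph notation.** Let $N(u)$ be the set of neighbors of $u$ other than $u$. Put $W(u,v)=1/d$ if $v\in N(u)$, and $W(u,v)=0$ otherwise. Sets as arguments denote sums, as in $W(S,T)=\sum_{u\in S,v\in T}W(u,v)$. Write
$$\partial S=W(S,V\setminus S),\qquad q_u=W(u,V),\qquad \mathrm{out}(u)=W(u,V\setminus C_{\iota(u)}).$$
Thus $\mathrm{out}(C_i)=\partial C_i\le\epsilon|C_i|$. Clusters always have at least three vertices, so $q_u\ge W(u,C_{\iota(u)})\ge\phi$.

**Labels.** Let $V_j=\sigma^{-1}(j)$ and $\Lambda=\{u:\sigma(u)\ne\iota(u)\}$. Note that $V_j\triangle C_j\subseteq\Lambda$. All implicit constants are absolute.

**Fact 3.1 (Concentration).** There is $c_0>0$ such that every fixed probability vector $\pi$ on $V$ with entries at most $a$ satisfies $\Pr[\pi(\Lambda)>1/4]\le\delta^{c_0/a}$.

*Proof.* The multiplicative Chernoff bound gives $\exp(-g(\delta)/a)$, where $g(\delta)=\frac14\ln\frac1{4\delta}-\frac14+\delta$. The ratio $g(\delta)/\ln(1/\delta)$ is positive and continuous on $(0,1/5]$, and tends to $1/4$ at $0$. ∎

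### 3.1 Facts about random walks

For $U\subseteq V$ let $\mathcal E_U(f)=\sum_{\{u,v\}\subseteq U}W(u,v)(f(u)-f(v))^2$. If $\bar f_i$ is the mean of $f$ on $C_i$, Cheeger's inequality gives
$$\mathcal E_{C_i}(f)\ge\frac{\phi^2}2\sum_{u\in C_i}(f(u)-\bar f_i)^2.\tag{3.1}$$

Let $M$ be the lazy random walk matrix of $G$, so $M(u,v)=W(u,v)/2$ for $u\ne v$.

**Definition 3.2 (Confined walk).** The walk *confined to* $U$ starts at some $x_0\in U$. At step $t$ it draws a *proposal* $y_t\sim M(x_{t-1},\cdot)$. It sets $x_t=y_t$ if $y_t\in U$, and $x_t=x_{t-1}$ otherwise.

Its transition matrix $Q$ is symmetric with spectrum in $[0,1]$. Hence
$$\|Qf\|_2^2\le\langle f,Qf\rangle=\|f\|_2^2-\tfrac12\mathcal E_U(f).\tag{3.2}$$
Symmetry also gives $\sum_{u\in U}\Pr_u[x_t=x]=1$ for $x\in U$, where $\Pr_u$ refers to the walk started at $u$. A union bound over time yields the following.

**Fact 3.3 (Flux).** Let $\mathcal A$ be a set of ordered pairs of distinct vertices, and let $Y\subseteq V$. For $t$-step walks confined to $U$,
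$$\sum_{u\in U}\Pr_u[\text{some step lies in }\mathcal A]\le t\!\!\sum_{(x,y)\in\mathcal A,\ x\in U}\!\!W(x,y),\qquad \sum_{u\in U}\Pr_u[\text{visits }Y]\le(t+1)|Y\cap U|.$$

## 4 Warm-up: polynomial-time classifier with optimal rate

**Theorem 4.1.** There is a constant $\kappa$ such that the following holds in (IM) whenever $\min_i|C_i|\ge\kappa\ln(2k/\epsilon)$. A deterministic polynomial-time algorithm has expected misclassification rate at most $56\epsilon\delta/\phi$ if $\delta\le\phi/16$, and at most $56\epsilon\delta/\phi^2$ otherwise.

If $\epsilon>\phi/16$, returning $\sigma$ is enough. So assume $\epsilon\le\phi/16$. Define the two-step weights
$$K(u,x)=W(u,x)+\sum_{v\in V}\frac{W(u,v)W(v,x)}{q_v}.$$
The matrix $K$ is symmetric and has row sums at most $2$. Splitting the sum according to whether $v\in S$ shows that $K(S,V\setminus S)\le3\,\partial S$ for every $S$.

**Algorithm 1 (Polynomial-time classifier).**

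1. For each $j$, let the *seed* $A_j$ be an inclusion-minimal minimizer of $\Psi_j(S)=\frac2\phi\partial S+|S\triangle V_j|$.
2. For each $j$, set $S_j=A_j$. If $\delta\le\phi/16$, keep adding to $S_j$ any $u\in V_j\setminus S_j$ with $K(u,S_j)\ge\phi/4$, until none remains.
3. For each $u$, return $\sigma(u)$ if $u\in S_{\sigma(u)}$. Otherwise return the index of a seed containing $u$, or $1$ if there is none.

Each seed is computed by one minimum $s$–$t$ cut, so the algorithm runs in polynomial time. Call $\sigma$ *typical* if $|\Lambda\cap C_i|\le|C_i|/4$ for all $i$.

**Lemma 4.2 (Seeds).** The seeds are pairwise disjoint. If $\sigma$ is typical, then $|A_j\triangle C_j|\le4\epsilon|C_j|/\phi$ for all $j$.

*Proof.* Let $i\ne j$. Cut functions satisfy $\partial(A_i\setminus A_j)+\partial(A_j\setminus A_i)\le\partial A_i+\partial A_j$. No vertex lies in both $V_i$ and $V_j$, so
$$\Psi_i(A_i\setminus A_j)+\Psi_j(A_j\setminus A_i)\le\Psi_i(A_i)+\Psi_j(A_j).$$
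Thus $A_i\setminus A_j$ also minimizes $\Psi_i$, and minimality gives $A_i\cap A_j=\emptyset$.

Now let $D=A_j\triangle C_j$, $D_i=D\cap C_i$ and $\mu_i=\min\{|D_i|,|C_i\setminus D_i|\}$. Expansion gives $\partial A_j\ge\phi\sum_i\mu_i$. We also have $|D_i\cap\Lambda|\le\mu_i+|D_i|/4$. This is trivial if $\mu_i=|D_i|$, and follows from typicality if $\mu_i=|C_i|-|D_i|$. Therefore
$$0\ge\Psi_j(A_j)-\Psi_j(C_j)\ge2\sum_i\mu_i-\frac{2\epsilon}\phi|C_j|+|D|-2|D\cap\Lambda|\ge\frac{|D|}2-\frac{2\epsilon}\phi|C_j|.\qquad∎$$

The seeds depend on the noise. The next lemma confines their errors to a fixed set. In this section, let $I_i$ be the set of vertices of $C_i$ that lie in $A_i$ for *every* typical labeling, and let $B_i=C_i\setminus I_i$.

**Lemma 4.3 (Fixed cores).** $|B_i|\le2\epsilon|C_i|/\phi$ and $\partial I_i\le2\epsilon|C_i|$.

*Proof.* Start with $I=C_i$ and intersect it with the seeds $A_i$ of the typical labelings, one at a time. We maintain
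$$\partial I\le\epsilon|C_i|+\tfrac\phi2|C_i\setminus I|,\qquad|C_i\setminus I|\le2\epsilon|C_i|/\phi.$$
These two invariants imply the lemma.

Let $A$ be the next seed and $I'=I\cap A$. Submodularity of $\partial$ and $\Psi_i(A)\le\Psi_i(A\cup I)$ give
$$\partial I'\le\partial I+\partial A-\partial(A\cup I)\le\partial I+\tfrac\phi2|I\setminus A|.$$
This preserves the first invariant. By Lemma 4.2, $|C_i\setminus I'|\le6\epsilon|C_i|/\phi\le|C_i|/2$. Expansion then gives $\phi|C_i\setminus I'|\le\partial I'$. Combined with the first invariant, this restores the second. ∎

**Lemma 4.4 (Few false positives).** Let $\delta\le\phi/16$. There is a random set $O_i$ with $\mathbb E|O_i\cap\Lambda|\le48\epsilon\delta|C_i|/\phi$ such that $S_j\cap I_i\subseteq O_i\cap\Lambda$ for all $j\ne i$ whenever $\sigma$ is typical.

*Proof.* Start with $O_i=\emptyset$. As long as possible, add the first vertex $u\in I_i\setminus O_i$, in a fixed order, that satisfies
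$$K\big(u,(V\setminus I_i)\cup(O_i\cap\Lambda)\big)\ge\phi/4.$$
The process does not look at $\sigma(u)$ before adding $u$. So the event $u\in O_i$ is independent of $\sigma(u)$, and $\mathbb E|O_i\cap\Lambda|\le\delta\,\mathbb E|O_i|$. Summing the admission condition over $O_i$ gives
$$\tfrac\phi4|O_i|\le K(I_i,V\setminus I_i)+2|O_i\cap\Lambda|\le6\epsilon|C_i|+2|O_i\cap\Lambda|.$$
Since $2\delta\le\phi/8$, taking expectations gives $\mathbb E|O_i|\le48\epsilon|C_i|/\phi$.

For typical $\sigma$ we have $I_i\subseteq A_i$, so $S_j\cap I_i$ is initially empty. Suppose the inclusion holds just before some $u\in I_i$ joins $S_j$. Then $u$ satisfies the admission condition for $O_i$, and $\sigma(u)=j\neq i$. Hence $u\in O_i\cap\Lambda$. ∎

**Lemma 4.5 (Few false negatives).** Let $\delta\le\phi/16$ and $R_i=C_i\setminus(\Lambda\cup S_i)$. Then $\mathbb E\big[|R_i|\,\mathbf 1[\sigma\text{ typical}]\big]\le5\epsilon\delta|C_i|/\phi$.

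*Proof.* Fix a typical $\sigma$. Put $R=R_i$, $\Gamma=C_i\cap\Lambda$ and $R'=C_i\setminus(R\cup\Gamma)$. Since $R\subseteq B_i$, we have $|R|\le|C_i|/8\le|R'|$. Since $R'\subseteq S_i$ and the growth of $S_i$ has stopped, $K(R,R')\le\phi|R|/4$.

For $v\in\Gamma$ let $s_v=W(v,R)$, $r_v=W(v,R')$ and $z_v=q_v-s_v-r_v$. Define $f$ on $C_i$ to be $1$ on $R$, $0$ on $R'$, and $s_v/q_v$ at $v\in\Gamma$. For $t\in[0,1)$, the set $\{f>t\}$ separates $R$ from $R'$. Apply expansion to these sets and integrate over $t$. Using $|f(v)-f(v')|\le f(v)+f(v')$ for edges inside $\Gamma$, we get
$$\begin{aligned}\phi|R|&\le\sum_{\{u,v\}\subseteq C_i}W(u,v)|f(u)-f(v)|\\&\le W(R,R')+\sum_{v\in\Gamma}\big(s_v(1-f(v))+(r_v+z_v)f(v)\big)\\&=W(R,R')+2\sum_{v\in\Gamma}\frac{s_v(r_v+z_v)}{q_v}\ \le\ 2K(R,R')+2\sum_{v\in\Gamma}\frac{s_vz_v}{q_v}.\end{aligned}$$
Now $z_v\le\mathrm{out}(v)+W(v,\Lambda)$ and $s_v\le W(v,B_i)\le q_v$. Hence
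$$|R|\le\frac4\phi\sum_{v\in C_i\cap\Lambda}\Big(\mathrm{out}(v)+W(v,B_i)\frac{W(v,\Lambda)}{q_v}\Big).$$
The variable $W(v,\Lambda)$ is independent of $\sigma(v)$ and has mean at most $\delta q_v$. So the right side has expectation at most $\frac4\phi(\epsilon\delta|C_i|+\delta^2|B_i|)\le5\epsilon\delta|C_i|/\phi$. ∎

*Proof of Theorem 4.1.* By Fact 3.1, $\sigma$ is atypical with probability at most $k\delta^{c_0\min_i|C_i|}$. This is at most $\epsilon\delta$ for large $\kappa$. Suppose now that $\sigma$ is typical.

If $\delta\le\phi/16$, every misclassified vertex of $C_i$ lies in $O_i\cap\Lambda$, in $B_i\cap\Lambda$, or in $R_i$. Including the atypical case, the expected rate is at most $(48+2+5+1)\epsilon\delta/\phi$.

If $\delta>\phi/16$, then $S_j=A_j$ for all $j$, and only vertices of $\bigcup_iB_i$ can be misclassified. The expected rate is at most $2\epsilon/\phi+\epsilon\delta\le33\epsilon\delta/\phi^2$. ∎

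## 5 Constant-time classifier

**Theorem 5.1.** There is a constant $\kappa$ such that the following holds in (IM) whenever $\min_i|C_i|\ge\kappa\ln(2/\epsilon)$. Algorithm 2 answers any query in worst-case time $O(\phi^{-6}\log^5(1/\epsilon\delta))$, with no preprocessing. Its expected misclassification rate, over $\sigma$ and its own randomness, is $O(\epsilon\delta/\phi)$ if $\delta\le\phi^6$ and $O(\epsilon\delta/\phi^3)$ otherwise.

The expected rate is an average of single-vertex error probabilities. All queries can therefore share one random string, which makes the answers consistent and is the only thing stored. By Markov's inequality, the bounds also hold with probability $0.99$.

We fix $\kappa$ large and then $c_1>0$ small, and set
$$\ell=\ln\tfrac1{\epsilon\delta},\quad\zeta=(\epsilon\delta)^8,\quad m=\lceil\kappa\ln(2/\epsilon)\rceil,\quad T=2\lceil4\phi^{-2}\ln m\rceil,\quad L=2\lceil32\phi^{-2}\ln(1/\delta)\rceil.$$
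There are two regimes.

- **Large noise** ($\delta>\phi^6$): set $p=0$ and $\theta=1/4$.
- **Small noise** ($\delta\le\phi^6$): set $p=1/L$ and $\theta=1/(12L)$.

To *test an event at level* $a$, draw $O(\ell/a)$ independent samples and accept if the event has frequency at least $3a/2$. By the Chernoff bound, events of probability at least $2a$ are accepted and events of probability at most $a$ are rejected. Each guarantee fails with probability at most $\zeta$.

The algorithm has three subroutines. A *leaf* is a vertex $u$ with $|N(u)|=1$.

**Coarse$(u)$.** Run $O(\ell)$ independent lazy walks of length $T$ from $u$. Return the label carried by more than half of the endpoints, or $1$ if there is none.

**Vote$(u)$.**

- If $u$ is a leaf with neighbor $v$, draw $x$ uniformly from $N(v)\setminus\{u\}$. Return $\sigma(v)$ if $\sigma(v)=\sigma(x)$, and $\sigma(u)$ otherwise.
- If $u$ is not a leaf, test at level $\phi/8$ the event that a random entry of its adjacency list lies in $V_{\sigma(u)}\setminus\{u\}$. If the test accepts, return $\sigma(u)$. Otherwise return the label of a uniform vertex of $N(u)$.

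**Trial$(u,j)$.** Let $F$ contain each vertex independently with probability $p$. Run an $L$-step walk $x_0=u,x_1,\dots,x_L$ confined to $(V_j\triangle F)\cup\{u\}$. Call Coarse on each $x_t$. The trial *succeeds* if some call returns $j$.

**Algorithm 2 (Local classifier).** On query $u$:

1. Set $J=\sigma(u)$ for large noise, and $J=\mathrm{Vote}(u)$ for small noise.
2. If $\epsilon>c_1\phi^3$, return $J$.
3. Test at level $\theta$ the event that Trial$(u,J)$ succeeds. If the test accepts, return $J$.
4. Return Coarse$(u)$.

Within a query, all calls use fresh randomness. Membership in $F$ is sampled when first needed and remembered for that trial. Leaves exist only if $d\le1/\phi$, and then an adjacency list can be read in time $O(1/\phi)$. A uniform vertex of $N(u)$ is found by rejection sampling with $O(\ell/\phi)$ attempts, which fails with probability at most $\zeta$.

### 5.1 Cores and the coarse classifier

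In this subsection assume $\epsilon\le c_1\phi^3$. Then $\epsilon T=O(c_1^{2/3}\epsilon^{1/3}\ln m)$, and $\epsilon^{1/3}\ln m$ is bounded on $(0,1)$. So $\epsilon T\le1/20$ for small $c_1$. Also $L=O(1/\epsilon\delta)$, which gives
$$L^3\sqrt\zeta=O(\epsilon\delta).\tag{5.1}$$

We now define new cores, which replace those of Section 4.

**Lemma 5.2 (Cores).** There are sets $I_i\subseteq C_i$, independent of $\sigma$, such that $M^T(u,C_i)\ge0.85$ for all $u\in I_i$. With $B_i=C_i\setminus I_i$, they satisfy
$$|B_i|\le800\epsilon|C_i|/\phi^2\le|C_i|/2,\qquad\partial I_i=O(\epsilon|C_i|/\phi).$$

*Proof.* Let $f=M^T\mathbf 1_{C_i}$. The form $\mathcal E_V$ has matrix $2(\mathrm{Id}-M)$, which commutes with the contraction $M$. Thus $\mathcal E_V(f)\le\mathcal E_V(\mathbf 1_{C_i})\le\epsilon|C_i|$. Fact 3.3 gives $\bar f_i\ge1-\epsilon T\ge0.95$. By (3.1) and Chebyshev's inequality, the set $D=\{u\in C_i:f(u)<0.9\}$ has size at most $800\epsilon|C_i|/\phi^2$.

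Let $I(t)=\{u\in C_i:f(u)\ge t\}$. For $t\le0.9$, every edge between $I(t)$ and $C_i\setminus I(t)$ meets $D$. By Cauchy–Schwarz over the edges meeting $D$,
$$\int_{0.85}^{0.9}W(I(t),C_i\setminus I(t))\,dt\le\sqrt{|D|\,\mathcal E_V(f)}=O(\epsilon|C_i|/\phi).$$
Take $I_i=I(t)$ for a $t$ minimizing the integrand. Edges leaving $C_i$ add at most $\epsilon|C_i|$ to $\partial I_i$. ∎

Write $I=\bigcup_iI_i$ and $B=V\setminus I$. Let $Y=\{u:M^T(u,\Lambda)>1/4\}$ be the set of vertices that see unusually many wrong labels.

**Lemma 5.3 (Coarse is right on the cores).** Every $u$ satisfies $\Pr_\sigma[u\in Y]\le\zeta$. For fixed $\sigma$ and $u\in I\setminus Y$, Coarse$(u)$ returns $\iota(u)$ with probability at least $1-\zeta$.

*Proof.* A probability vector $f$ satisfies $\sum_i|C_i|\bar f_i^2=\sum_if(C_i)^2/|C_i|\le1/m$. So (3.1) and (3.2) give
$$\|Mf\|_2^2-\tfrac1m\le\big(1-\tfrac{\phi^2}4\big)\big(\|f\|_2^2-\tfrac1m\big).$$
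Hence $\|M^{T/2}\mathbf 1_u\|_2^2\le2/m$ for all $u$. By Cauchy–Schwarz, every entry of $M^T$ is at most $2/m$. Fact 3.1 now gives $\Pr[u\in Y]\le\delta^{c_0m/2}$, which is at most $\zeta$ for large $\kappa$.

If $u\in I_i\setminus Y$, each walk ends in $C_i\setminus\Lambda$ with probability at least $0.85-0.25=0.6$. Hoeffding's inequality finishes the proof. ∎

The next lemma shows that most walks reach the core, even after some vertices are deleted.

**Lemma 5.4 (Escape).** Let $\Gamma\subseteq C_i$, $U=C_i\setminus\Gamma$ and $S=B_i\setminus\Gamma$. For $L$-step walks confined to $U$,
$$\sum_{u\in S}\Pr_u[\text{the walk never visits }I_i]\le\frac2\phi W(S,\Gamma)+\delta^2|S|.$$

*Proof.* Let $Q_S$ be the principal submatrix on $S$ of the transition matrix. Put $f_t=Q_S^t\mathbf 1_S$, extended by zero to $U$. Then $0\le f_t\le1$, the norms $\|f_t\|_2$ do not increase, and the sum in the lemma equals $\|f_{L/2}\|_2^2$.

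Every $S'\subseteq S$ satisfies $W(S',U\setminus S')\ge\phi|S'|-W(S,\Gamma)$. Integrate this over the sets $\{f_t^2>z\}$ for $z\in[0,1]$, and apply Cauchy–Schwarz:
$$\phi\|f_t\|_2^2-W(S,\Gamma)\le\sum_{\{u,v\}\subseteq U}W(u,v)\,|f_t(u)^2-f_t(v)^2|\le\sqrt{2\mathcal E_U(f_t)}\,\|f_t\|_2.$$
As long as $\|f_t\|_2^2\ge2W(S,\Gamma)/\phi$, this gives $\mathcal E_U(f_t)\ge\phi^2\|f_t\|_2^2/8$. By (3.2), we then have $\|f_{t+1}\|_2^2\le(1-\phi^2/16)\|f_t\|_2^2$. Finally, $(1-\phi^2/16)^{L/2}\le\delta^2$. ∎

### 5.2 The local vote

This subsection needs no assumption on $\epsilon$. The letter $e$ ranges over two-element subsets of $V$.

**Lemma 5.5 (Most voting errors need two wrong labels).** There are functions $g_u(\sigma)\ge0$ and deterministic weights $a_u(e)\ge0$ such that
$$\Pr[\mathrm{Vote}(u)\ne\iota(u)\mid\sigma]\le2\zeta+g_u(\sigma)+\sum_ea_u(e)\mathbf 1[e\subseteq\Lambda].$$
Moreover, $\sum_u\mathbb Eg_u=O(\epsilon\delta n/\phi)$, and every vertex $x$ satisfies
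$$\sum_{(u,e):\ x\in e\cup\{u\}}a_u(e)=O(1/\phi).\tag{5.2}$$

*Proof.* The term $2\zeta$ covers failures of the test and of rejection sampling. Let $u\in C_i$. Weights not mentioned below are zero.

*Case 1: $u$ is not a leaf and $\mathrm{out}(u)\ge\phi/16$.* The vote is right unless $u\in\Lambda$ or $W(u,C_i\setminus\Lambda)<\phi/4$. Let $g_u$ be the indicator that one of these holds. Since $W(u,C_i)\ge\phi$, Markov's inequality gives $\mathbb Eg_u\le\delta+4\delta/3$. There are at most $16\epsilon n/\phi$ such vertices.

*Case 2: $u$ is not a leaf and $\mathrm{out}(u)<\phi/16$.* First suppose $u\in\Lambda$, and put $z=\mathrm{out}(u)+W(u,\Lambda)$. Then $W(u,V_{\sigma(u)})\le z$, so the test accepts only if $z>\phi/8$. A uniform neighbor has a label other than $i$ with probability at most $z/\phi$. The error probability is thus at most $9z/\phi$. Accordingly, set
$$g_u=9\,\mathbf 1[u\in\Lambda]\,\mathrm{out}(u)/\phi,\qquad a_u(\{u,v\})=9W(u,v)/\phi.$$

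Next suppose $u\notin\Lambda$. An error requires $W(u,V_i)<\phi/4$, and hence $W(u,\Lambda)>q_u-5\phi/16>q_u/2$. The number $b$ of mislabeled neighbors then exceeds $|N(u)|/2\ge1$. So $\binom b2\ge b^2/4\ge|N(u)|^2/16$. Set $a_u(e)=16/|N(u)|^2$ for each $e\subseteq N(u)$.

The functions $g_u$ of this case have total mean at most $9\epsilon\delta n/\phi$. The weights contribute at most $18/\phi+8+\sum_{u\in N(x)}16/|N(u)|$ to (5.2). This is $O(1/\phi)$ because $|N(u)|\ge\phi d$.

*Case 3: $u$ is a leaf with neighbor $v$.* Then $d\le1/\phi$. The cluster $C_i$ is connected and has at least three vertices, so $v\in C_i$ and $|N(v)|\ge2$. Let $y$ be the sampled vertex. If $y\notin C_i$, an error requires $u\in\Lambda$ or $v\in\Lambda$. If $y\in C_i$, it requires two of $u,v,y$ to lie in $\Lambda$. Set
$$g_u=\big(\mathbf 1[u\in\Lambda]+\mathbf 1[v\in\Lambda]\big)\frac{d\cdot\mathrm{out}(v)}{|N(v)|-1}.$$
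For each $y\in N(v)\setminus\{u\}$, add $1/(|N(v)|-1)$ to $a_u(e)$ for the three pairs $e\subseteq\{u,v,y\}$.

If $\mathrm{out}(v)>0$, at most $|N(v)|-1$ leaves are attached to $v$. So these $g_u$ have total mean at most $2\delta d\epsilon n\le2\epsilon\delta n/\phi$. In (5.2), a vertex collects at most $3$ in the role of $u$, at most $3d$ in the role of $v$, and at most $3d$ in the role of $y$. ∎

In particular, every fixed set $S\subseteq V$ satisfies
$$\sum_{u\in S}\Pr[\mathrm{Vote}(u)\ne\iota(u)]=O\big((\epsilon\delta n+\delta^2|S|)/\phi\big).\tag{5.3}$$

### 5.3 Analysis

Lemmas 5.6–5.9 assume $\epsilon\le c_1\phi^3$. For fixed $\sigma$, let $h(u,j)$ be the success probability of Trial$(u,j)$. An error can arise only in the following ways.

- A vertex $u\in I$ is misclassified only if a wrong $J$ is accepted or the final call to Coarse is wrong.
- A vertex $u\in B$ is misclassified only if $J$ is wrong or a correct $J$ is rejected.

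A failure of the test in step 3, or of the final call to Coarse on a vertex of $I$, has probability $O(\zeta)$. Outside these events, acceptance implies $h(u,J)>\theta$ and rejection implies $h(u,J)<2\theta$.

**Lemma 5.6 (Large noise).** If $\delta>\phi^6$, the expected number of errors is $O(\epsilon\delta n/\phi^3)$.

*Proof.* The walk from $u$ is confined to $V_{\sigma(u)}$. We apply Fact 3.3 to each $V_j$ and sum over $j$. Visits to $Y$, and errors of Coarse on $I\setminus Y$, have total expected probability $O(L\zeta n)$ over all starting vertices.

Let $u\in I_i\cap\Lambda$. Outside these events, a successful trial must leave $I_i$. Its first step out of $I_i$ starts in $I_i\cap\Lambda$. That step either leaves $C_i$ or ends in $B_i\cap\Lambda$. Therefore
$$\begin{aligned}\mathbb E\sum_{u\in I\cap\Lambda}h(u,\sigma(u))&\le O(L\zeta n)+L\,\mathbb E\Big[\mathrm{out}(\Lambda)+\sum_iW(I_i\cap\Lambda,B_i\cap\Lambda)\Big]\\&=O\big(L\epsilon\delta n+L\epsilon\delta^2n/\phi\big).\end{aligned}$$

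Let $u\in B_i\setminus\Lambda$. Its walk agrees with the walk confined to $C_i\setminus\Lambda$ until it steps from $C_i$ to a mislabeled vertex of another cluster. Lemma 5.4 and Fact 3.3 give
$$\begin{aligned}\mathbb E\sum_{u\in B\setminus\Lambda}\big(1-h(u,\sigma(u))\big)&\le O(L\zeta n)+\mathbb E\Big[\tfrac2\phi W(B,\Lambda)+L\,\mathrm{out}(\Lambda)\Big]+\delta^2|B|\\&=O\big(\epsilon\delta n/\phi^3+L\epsilon\delta n\big).\end{aligned}$$

Since $\theta=1/4$, the expected number of errors is at most four times the sum of these two bounds, plus $\mathbb E|B\cap\Lambda|+O(\zeta n)$. Here $\mathbb E|B\cap\Lambda|=O(\epsilon\delta n/\phi^2)$. Finally, $L\delta=O(\phi^{-2})$ always, and $\delta>\phi^6$ implies $L=O(\phi^{-3})$. ∎

From now on assume $\delta\le\phi^6$. Then $1/\phi\le\delta^{-1/6}$, so
$$L\sqrt\delta=O(1),\qquad L^2\delta/\phi=O(1).\tag{5.4}$$

**Lemma 5.7 (Small noise, outside the cores).** The expected number of errors in $B$ is $O(\epsilon\delta n/\phi)$.

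*Proof.* By (5.3) and Lemma 5.2, wrong votes account for $O(\epsilon\delta n/\phi)$ errors. It remains to count the vertices $u\in B$ with $h(u,\iota(u))<2\theta$.

For $u\in B_i$, consider the *ideal* $L$-step walk from $u$ confined to $C_i$. Its law does not depend on $\sigma$. Call it *good* if it visits $I_i$, avoids $Y$, and its set of proposals contains at most one vertex of $\Lambda$. Let $\beta_u$ be the probability, given $\sigma$, that it is not good. Lemma 5.4 with $\Gamma=\emptyset$, Lemma 5.3, and a union bound over pairs of distinct proposals give
$$\mathbb E\sum_{u\in B}\beta_u\le\big(\delta^2+(L+1)\zeta+L^2\delta^2\big)|B|=O(\epsilon\delta n/\phi).$$
The last step uses (5.1) and (5.4).

Run the trial's walk and the ideal walk with the same random choices, and fix a good ideal walk. Suppose $F$ agrees with $V_i\triangle C_i$ on its proposals. Then the two walks coincide. There are at most $L$ proposals, and at most one of them lies in $V_i\triangle C_i$. So this agreement has probability at least $p(1-p)^{L-1}\ge1/(\mathrm eL)$.

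When it occurs, the trial visits $I_i\setminus Y$ and succeeds with probability at least $1-\zeta$. Thus $\beta_u\le1/2$ implies
$$h(u,i)\ge\frac{1-\zeta}{2\mathrm eL}\ge\frac1{6L}=2\theta.$$
At most $2\sum_u\beta_u$ vertices have $\beta_u>1/2$. ∎

Inside the cores we must bound the probability that the vote and the walk fail together. Put $h^*(u)=\max_{j\ne\iota(u)}h(u,j)$.

**Lemma 5.8 (Decoupling).** There are nonnegative functions $Z_u$ and $H_X$ of $\sigma$, for $u\in V$ and $X\subseteq V$, and a deterministic $\rho:V\to[0,\infty)$ with the following properties.

1. If $u\in I\cap X$, then $h^*(u)\le Z_u+H_X$.
2. $H_X$ does not depend on the labels in $X$, and $\mathbb EH_X\le\rho(X)$.
3. $\rho(V)=O(L\epsilon n/\phi)$ and $\mathbb EZ_u=O(L\sqrt\zeta)$.

*Proof.* A *path* is a sequence $(v_0,\dots,v_r)$ of distinct vertices with $1\le r\le L$. Give it the weight
$$\binom Lr\prod_{a=1}^rM(v_{a-1},v_a)\prod_{a=1}^{r-1}\big(\mathbf 1[v_a\in\Lambda]+p\big).$$
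Call it *exiting* if $v_{r-1}\in I_i$ and $v_r\notin I_i$ for some $i$. Define:

- $H_X$ as the total weight of the exiting paths with $v_0\in X$ and $v_1,\dots,v_{r-1}\notin X$;
- $\rho(x)$ as the expected total weight of the exiting paths starting at $x$;
- $Z_u$ as $(L+1)\zeta+\mathbf 1[u\in Y]$ plus the total weight of the paths from $u$ that end in $Y$.

Property 2 is immediate.

For property 1, let $u\in I_i$ and $j\ne i$. The probability that the walk stays in $I_i\setminus Y$ and the trial still succeeds is at most $(L+1)\zeta$. The case $u\in Y$ is covered by the indicator in $Z_u$. Otherwise let $t\ge1$ be the first time at which $x_t\notin I_i\setminus Y$.

If $x_t\in Y$, erase the loops from $x_0,\dots,x_t$. This gives a path counted in $Z_u$. If $x_t\notin I_i$, let $t_0<t$ be the last earlier time at which the walk is in $X$, and erase the loops from $x_{t_0},\dots,x_t$. This gives a path counted in $H_X$.

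In both cases the walk makes the $r$ steps of the path at increasing times. For fixed $F$, this has probability at most $\binom Lr\prod_aM(v_{a-1},v_a)$. The interior vertices of the path lie in $C_i\setminus\{u\}$ and were admitted, so they lie in $\Lambda\cup F$. They are distinct, so over the choice of $F$ this has probability at most $\prod_{a=1}^{r-1}(\mathbf 1[v_a\in\Lambda]+p)$. A union bound over paths proves property 1, uniformly in $j$.

For property 3, note that $\binom Lr\le L\binom{L-1}{r-1}$. By (5.4), every $0\le s\le\sqrt\delta+p$ therefore satisfies
$$\sum_{r=1}^L\binom Lrs^{r-1}\le L(1+s)^{L}=O(L).$$
The interior product has mean at most $(\delta+p)^{r-1}$, by independence. Since $M$ is doubly stochastic, summing over $v_0,\dots,v_{r-2}$ gives
$$\rho(V)\le\sum_r\binom Lr(\delta+p)^{r-1}\sum_i\partial I_i=O(L\epsilon n/\phi).$$
Finally, $\mathbb E(\mathbf 1[v\in\Lambda]+p)^2\le(\sqrt\delta+p)^2$. By Cauchy–Schwarz and Lemma 5.3, the interior product times $\mathbf 1[v_r\in Y]$ has mean at most $\sqrt\zeta\,(\sqrt\delta+p)^{r-1}$. Summing over the paths from $u$ gives $\mathbb EZ_u=O(L\sqrt\zeta)$. ∎

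**Lemma 5.9 (Small noise, inside the cores).** The expected number of errors in $I$ is $O(\epsilon\delta n/\phi)$.

*Proof.* Up to the $O(\zeta)$ failure events, an error at $u\in I$ needs both a wrong vote and $h^*(u)>\theta$. Apply Lemma 5.5, and for each pair $e$ apply Lemma 5.8 with $X=e\cup\{u\}$. Given $\sigma$, the probability that both events occur is at most
$$2\zeta+g_u+\frac1\theta\sum_ea_u(e)\big(Z_u+\mathbf 1[e\subseteq\Lambda]\,H_{e\cup\{u\}}\big).$$

Now take expectations and sum over $u$. The first two terms contribute $O(\epsilon\delta n/\phi)$. The terms with $Z_u$ contribute $O(L^2\sqrt\zeta\,n/\phi)$, which is $O(\epsilon\delta n/\phi)$ by (5.1).

The event $e\subseteq\Lambda$ is independent of $H_{e\cup\{u\}}$. By (5.2) and (5.4), the remaining terms contribute at most
$$\frac{\delta^2}\theta\sum_{u,e}a_u(e)\,\rho(e\cup\{u\})=O\Big(\frac{\delta^2L}\phi\rho(V)\Big)=O\Big(\frac{\epsilon\delta n}\phi\cdot\frac{L^2\delta}\phi\Big)=O\Big(\frac{\epsilon\delta n}\phi\Big).\qquad∎$$

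*Proof of Theorem 5.1.* If $\epsilon\le c_1\phi^3$, the rate follows from Lemmas 5.6, 5.7 and 5.9.

Suppose $\epsilon>c_1\phi^3$, so the algorithm returns $J$. For large noise the rate is at most $\delta=O(\epsilon\delta/\phi^3)$. For small noise we have $\delta\le\epsilon/c_1$, and (5.3) with $S=V$ gives rate $O(\epsilon\delta/\phi)$.

Vote takes time $O(\ell/\phi)$ and Coarse takes time $O(\ell T)$. There are $O(\ell L)$ trials, each costing $O(L\ell T)$ including the bookkeeping for $F$. The total is $O(\ell^2L^2T)=O(\phi^{-6}\ell^5)$. ∎

## 6 A matching lower bound

We make the middle vertices of [FKK+25] lopsided. Each then typically costs only $O(\phi d)$ crossing edges, so we can afford about $\epsilon n/\phi$ of them.

**Theorem 6.1.** There is $c>0$ with the following property. Let $\epsilon,\delta\le\phi\le c$, and let $d\ge1/\phi$ be a multiple of $4$. There are arbitrarily large simple $d$-regular graphs on which every algorithm has expected rate $\Omega(\epsilon\delta/\phi)$ for some instance of (IM) with $k=2$. The two clusters have sizes within a factor $2$ of each other.

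*Proof.* **The graph.** Let $N$ be a large multiple of $d$. There is a simple $(d/2)$-regular graph on $N$ vertices in which every set $S$ with $|S|\le N/2$ has at least $c_2d|S|$ outgoing edges, for an absolute constant $0<c_2\le1/2$. A random regular graph has this property [Bol88]. Applying Dirac's theorem repeatedly to its complement, add $d/2$ edge-disjoint perfect matchings. Cut these matchings into $N/2$ blocks, each consisting of $d/2$ vertex-disjoint edges. Take two copies of the result, on vertex sets $U_1$ and $U_2$.

Put $c=c_2/8$, and let $r$ be the least even integer with $r\ge2\phi d/c_2$. Then $4\phi d\le r\le4\phi d/c_2\le d/2$. Add $s=\lfloor\epsilon dN/(4r)\rfloor$ middle vertices. Note that $s\le N/16$ and $s=\Omega(\epsilon N/\phi)$.

Give each middle vertex its own block in each copy. Delete $r/2$ edges of its block in $U_1$ and $(d-r)/2$ edges of its block in $U_2$. Join the middle vertex to all endpoints of these deleted edges. The resulting graph is simple and $d$-regular.

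**The clusterings.** Let $Z$ be any set of at most $2\phi s$ middle vertices. Put $C_1=U_1\cup Z$ and $C_2=V\setminus C_1$. The number of crossing edges is at most $rs+2\phi ds\le\epsilon dN$.

To check expansion, let $S\subseteq C_i$. After complementing inside $C_i$ if necessary, $S$ has $a\le N/2$ vertices in $U_i$ and $b$ middle vertices. Each middle vertex has at least $r$ neighbors in $U_i$. Therefore
$$|E(S,C_i\setminus S)|\ge c_2da+\max\{0,rb-da\}\ge\tfrac{c_2}2(da+rb)\ge\phi d|S|.$$
So $C_1,C_2$ is a $(2,\epsilon,\phi)$-clustering.

**The error.** Put each middle vertex into $Z$ independently with probability $\delta$, and flip each label independently with probability $\delta$. The graph does not depend on $Z$, and the pairs $(\iota(u),\sigma(u))$ are independent. For a middle vertex $u$,
$$\Pr[\iota(u)=1,\sigma(u)=1]=\delta(1-\delta)=\Pr[\iota(u)=2,\sigma(u)=1].$$
Hence every algorithm misclassifies $u$ with probability at least $\delta(1-\delta)$.

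Since $\delta\le\phi$, the event $|Z|>2\phi s$ has probability $o(1)$ as $N\to\infty$. Some admissible $Z$ therefore forces at least $(\delta(1-\delta)-o(1))s=\Omega(\epsilon\delta n/\phi)$ errors in expectation. ∎
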